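# ON CLOSED ORBITS AND THE NON-CONVERGENCE OF THE KÄHLER-RICCI FLOW

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a Fano manifold $X$ of dimension $n$, the normalized Kähler-Ricci flow $\dot g_{\bar kj}=-R_{\bar kj}+g_{\bar kj}$ in the first Chern class never becomes singular in finite time [Ca]. Its convergence is a question of stability, since a Kähler-Einstein limit can exist only when $X$ is K-polystable. This condition is also sufficient [CDS, T2, TZ, CSW].

K-polystability is tested on degenerations of $X$ to singular varieties. Phong and Sturm [PS] proposed two conditions which involve only smooth objects:

(A) The Mabuchi energy has a lower bound on $c_1(X)$.

(B) No complex structure in the $C^\infty$ closure of the orbit of $J$ under the diffeomorphism group has more holomorphic vector fields than $J$. Here $J$ is the complex structure of $X$.

They proved that (A) and (B) imply exponential convergence, provided the curvature and the diameter stay bounded along the flow. The diameter bound always holds, by Perelman's estimates [ST].

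There is a natural reason to expect that the curvature bound is also superfluous. In the moment map picture [D1], (A) says that the Kempf-Ness function is bounded below, and (B) is a form of closedness of the orbit. In finite dimensions, a closed orbit always contains a zero of the moment map. The curvature bound has in fact been removed when (B) is replaced by a uniform positive lower bound for the first positive eigenvalue $\lambda_t$ of $\bar\partial^\dagger\bar\partial$ on vector fields [PSSW, MS, Z].

To our knowledge, it has remained open whether (A) and (B) alone are sufficient. The familiar obstructed manifolds do not decide this. Tian's deformations of the Mukai-Umemura threefold [T1] satisfy (A) but violate (B). The manifolds of Li, Tian and Zhu [LTZ], on which the curvature of the flow is unbounded, violate (A).

We show that the answer is negative, even when the orbit is closed and the automorphism group is finite.

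**Theorem 1.** *Let $n=67$ or $n\ge 70$. There is a Fano manifold $(X,J)$ of dimension $n$, without non-zero holomorphic vector fields, which has the following properties.*

*1. Condition (A) holds.*

*2. The orbit of $J$ under the diffeomorphism group is closed in $C^\infty$. In particular, condition (B) holds.*

*3. There is no Kähler-Einstein metric on $X$, nor on any manifold joined to $X$ by a connected family of Fano manifolds. For every initial Kähler metric in $c_1(X)$, the Kähler-Ricci flow satisfies*

$$
\lim_{t\to\infty}\|R(t)-n\|_{C^0}=0,\qquad \lim_{t\to\infty}\,\sup_X|Rm(t)|=\infty,\qquad \inf_{t\geq 0}\lambda_t=0. \tag{1.1}
$$

Thus the Kempf-Ness theorem fails for the space of smooth complex structures on a Fano manifold, even with the Kempf-Ness function bounded below. No smooth limit of $J$ detects the obstruction.

The closedness of the orbit comes from birational geometry. Recall that a variety is *ruled* if it is birational to a product $\mathbf P^1\times W$.

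**Theorem 2.** *Let $(X,J)$ be a Fano manifold which is not ruled. Then every complex structure in the $C^\infty$ closure of the orbit of $J$ is isomorphic to $J$.*

For polarized families, this is the theorem of Matsusaka and Mumford [MM], whose argument we adapt. Related rigidity results for non-uniruled and non-ruled manifolds appear in [Li, Ri]. For condition (B) we must allow arbitrary sequences, with limits which are not known to be Kähler, so we give a full proof.

Theorem 1 then requires a non-ruled Fano manifold which lies exactly on the border between K-stability and K-instability. We obtain one by blowing up a product of two double covers of projective spaces, with degrees chosen to solve a Pell equation. The proof of K-semistability uses the method of Abban and Zhuang [AZ]. The proof of non-ruledness uses Kollár's reduction to positive characteristic [K1, K2] and a theorem of Ciurca [Ci].

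The result is a counterexample, and gives no new case of convergence. It also leaves the question open in low dimensions.

## 2. Part 1 of Theorem 1: the lower bound for the Mabuchi energy

In this section we construct $X$ and verify condition (A).

• We first state the facts about K-stability which we need. Let $Y$ be a projective manifold, and let $\Delta$ be an effective $\mathbf Q$-divisor with simple normal crossings and coefficients less than $1$. Suppose that $-(K_Y+\Delta)$ is $\mathbf Q$-linearly equivalent to an ample line bundle $L$.

For a prime divisor $F$ on a birational model of $Y$, put $v=\mathrm{ord}_F$. Let $A_{Y,\Delta}(v)$ be its log discrepancy, and set

$$
S(v)=S(F)=\frac1{\mathrm{vol}(L)}\int_0^\infty \mathrm{vol}(L-tF)\,dt .
$$

A basis $s_1,\dots,s_{N_k}$ of $H^0(Y,kL)$ is *compatible* with $v$ if each subspace $\{s: v(s)\ge \lambda\}$ is spanned by some of its elements. For such a basis, the number $S_k(v)=\frac1{kN_k}\sum v(s_i)$ does not depend on the basis, and $S_k(v)\to S(v)$ [BJ]. Any two filtrations of a vector space have a common compatible basis.

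(a) The pair $(Y,\Delta)$ is K-semistable if and only if $A_{Y,\Delta}(v)\ge S(v)$ for all such $v$ [F2, L1]. On a K-stable Fano manifold, every prime divisor $F$ has $S(F)<1$ [F1].

(b) If $\pi:X\to Y$ is a finite Galois cover with $K_X=\pi^*(K_Y+\Delta)$, then $X$ is K-semistable if and only if $(Y,\Delta)$ is [LZ, Zh1]. A product of K-semistable Fano manifolds is K-semistable [Zh2].

(c) A K-semistable Fano manifold satisfies (A) [L2]. A Kähler-Einstein Fano manifold without holomorphic vector fields is K-stable [T1, B].

• We now construct the example of dimension $67$. Let $P=\mathbf P^{64}\times\mathbf P^3$, with coordinates $x_0,\dots,x_{64}$ and $y_0,\dots,y_3$, and hyperplane classes $H_1,H_2$. Set

$$
\sigma=x_1y_0+x_2y_1+x_3y_2+x_4y_3,\qquad Z=\{x_0=\sigma=0\}.
$$

Then $Z$ is smooth of codimension $2$. Let $Y\to P$ be its blow-up, with exceptional divisor $G$, and let $E$ be the strict transform of $\{x_0=0\}$. We have

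$$
E\cong\mathbf P^{63}\times\mathbf P^3,\qquad E\sim H_1-G,\qquad G|_E=Z .
$$

Choose forms $f_1(x)$ of degree $76$ and $f_2(y)$ of degree $4$, whose coefficients are jointly algebraically independent over $\mathbf Q$. Let $D_i=\{f_i=0\}$. By Bertini's theorem, the divisors $D_1$, $D_2$, $\{x_0=0\}$, $\{\sigma=0\}$ have simple normal crossings on $P$. We use the same letters for pull-backs to $Y$, and put $\Delta=\frac12(D_1+D_2)$. Then

$$
-(K_Y+\Delta)\sim_{\mathbf Q}L:=27H_1+2H_2-G .
$$

The forms $x_0y_i$ and $\sigma$ generate the ideal sheaf of $Z$. They embed $Y$ in $P\times\mathbf P^4$, and the hyperplane class of $\mathbf P^4$ restricts to $\xi=H_1+H_2-G$. Hence any combination of $H_1,H_2,\xi$ with positive coefficients is ample. In particular, $L=26H_1+H_2+\xi$ is ample.

Let $V_1\to\mathbf P^{64}$ and $V_2\to\mathbf P^3$ be the double covers $w_i^2=f_i$, and define

$$
X=Y\times_P(V_1\times V_2).
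$$

This is the blow-up of $V_1\times V_2$ along the preimage of $Z$, which is smooth. The map $\pi:X\to Y$ is Galois of degree $4$, and $K_X=\pi^*(K_Y+\Delta)$. Thus $X$ is a Fano manifold of dimension $67$.

• Next we describe the sections of $kL$. They are the forms of bidegree $(27k,2k)$ which vanish to order at least $k$ along $Z$. Since $\sigma$ does not involve $x_0$, expansion in powers of $x_0$ gives

$$
H^0(Y,kL)=\bigoplus_{j=0}^{27k}x_0^j\,\sigma^{(k-j)_+}\,W_j,\qquad W_j=H^0\big(E,\mathcal O(a_j,b_j)\big), \tag{2.1}
$$

where

$$
(a_j,b_j)=\begin{cases}(26k,\ k+j), & 0\le j\le k,\\ (27k-j,\ 2k), & k\le j\le 27k.\end{cases}
$$

The order of a section $s$ along $E$ is the least $j$ for which its component $\bar s\in W_j$ is non-zero. The divisor of $s$ on $Y$ is the pull-back of its divisor on $P$, minus $kG$. Since $x_0$ has divisor $E+G$ on $Y$, we obtain

$$
(\mathrm{div}_Y s-jE)|_E=(j-k)_+\,Z+\mathrm{div}\,\bar s . \tag{2.2}
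$$

Put $p_j=\dim W_j/N_k$. We have $\dim W_j=\binom{a_j+63}{63}\binom{b_j+3}{3}$. Hence, as $k\to\infty$, the probability measures $\sum p_j\delta_{j/k}$ converge to a multiple of $w(t)\,dt$, where

$$
w(t)=\Big(\frac{1+t}2\Big)^3\ \text{ on }[0,1],\qquad w(t)=\Big(\frac{27-t}{26}\Big)^{63}\ \text{ on }[1,27].
$$

The total mass of $w$ is $\frac{15}{32}+\frac{26}{64}=\frac78$. The dimensions and degrees were chosen to produce the following coincidence:

$$
\int_0^1(1-t)\,w(t)\,dt=\frac{13}{80},\qquad \int_1^{27}(t-1)\,w(t)\,dt=\frac{26^2}{64\cdot 65}=\frac{13}{80}. \tag{2.3}
$$

It follows that

$$
\alpha_k:=\sum_j p_j\,\frac jk\ \longrightarrow\ 1,\qquad c_k:=\sum_jp_j\,\frac{(j-k)_+}k\ \longrightarrow\ \frac{13}{70}. \tag{2.4}
$$

Since $\alpha_k=S_k(\mathrm{ord}_E)$, we have $S(E)=1$.

The preimage $\tilde E=\pi^*E$ is a smooth connected divisor on $X$. Pulling back by $\pi$ multiplies all volumes by $4$. Therefore, with respect to $-K_X$,

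$$
S(\tilde E)=1. \tag{2.5}
$$

• We need a standard estimate on $E$. Let $\bar s_1,\dots,\bar s_M$ be any basis of $H^0(E,\mathcal O(a,b))$, with $a\geq 0$ and $b>0$. Then every divisorial valuation $u$ over $E$ satisfies

$$
\frac1M\sum_{i=1}^M u(\bar s_i)\le \max\Big(\frac a{64},\frac b4\Big)\,A_E(u). \tag{2.6}
$$

To see this, order the basis so that $u(\bar s_i)$ is non-increasing. Choose a one-parameter subgroup of the torus of $E$ which has distinct weights on the monomials of bidegree $(a,b)$. By subtracting from each $\bar s_i$ a combination of its predecessors, we can make the initial monomials distinct. This does not decrease any $u(\bar s_i)$.

The subgroup now degenerates $\frac1M\sum\mathrm{div}\,\bar s_i$ to the average of the divisors of all the monomials, which is

$$
\frac a{64}\sum_{i=1}^{64}\{x_i=0\}+\frac b4\sum_{i=0}^3\{y_i=0\}.
$$

This divisor has log canonical threshold $1/\max(a/64,b/4)$. The lower semicontinuity of the threshold gives (2.6).

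• We can now prove that $(Y,\Delta)$ is K-semistable. Fix a divisorial valuation $v$ over $Y$ and a rational number $0<\lambda<1$. As in [AZ], take a basis $\{s_i\}$ of $H^0(Y,kL)$ which is compatible with both $v$ and $\mathrm{ord}_E$. Write

$$
\frac1{kN_k}\sum_i\mathrm{div}_Y s_i=\alpha_kE+\Gamma_k ,
$$

where $\Gamma_k$ is effective and does not contain $E$. Consider the divisor

$$
\Delta'=\Delta+E+\lambda\,\Gamma_k+\frac{1-\lambda}4\,G .
$$

The sections $s_i$ of order $j$ along $E$ induce a basis of $W_j$. By (2.2),

$$
(\Delta'-E)|_E=\frac12(D_1+D_2)|_E+\Big(\lambda c_k+\frac{1-\lambda}4\Big)Z+\frac{\lambda}{kN_k}\sum_i\mathrm{div}\,\bar s_i . \tag{2.7}
$$

Let $u$ be a divisorial valuation over $E$. For large $k$, the coefficient of $Z$ is at most $\frac14$, by (2.4). Since $(D_1+D_2)|_E+Z$ has simple normal crossings, the value of $u$ on the sum of the first two terms is at most $\frac12A_E(u)$.

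For the last term, note that $a_j/64\le k/2$ and $b_j/4\le k/2$ for every $j$. By (2.6), the value of $u$ on this term is at most $\frac\lambda2A_E(u)$. As $\lambda<1$, the divisor (2.7) is klt on $E$.

By inversion of adjunction ([KM], Theorem 5.50), the pair $(Y,\Delta')$ is plt near $E$, and $E$ is a connected component of its non-klt locus.

On the other hand, $L-E\sim 26H_1+2H_2$, so that

$$
-(K_Y+\Delta')\sim_{\mathbf Q}(1-\lambda)\Big(\frac{103}4H_1+\frac74H_2+\frac14\xi\Big)+\lambda(\alpha_k-1)E .
$$

This class is ample for large $k$, because $\alpha_k\to1$. By Nadel's vanishing theorem, the multiplier ideal satisfies $H^1(Y,\mathcal J(\Delta'))=0$. So the non-klt locus is connected, and hence equals $E$.

Thus $(Y,\Delta')$ is log canonical everywhere. For large $k$ we have $\lambda\alpha_k<1$, and so

$$
A_{Y,\Delta}(v)\ge v(E)+\lambda\,v(\Gamma_k)=\lambda S_k(v)+(1-\lambda\alpha_k)\,v(E)\ge\lambda S_k(v).
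$$

Letting $k\to\infty$ and then $\lambda\to1$ gives $A_{Y,\Delta}(v)\ge S(v)$. By (a) and (b), $X$ is K-semistable. By (c), it satisfies (A).

• Finally, let $n=67+l$ with $l\ge3$. Let $V_3\to\mathbf P^l$ be the double cover $w_3^2=f_3$, where $f_3$ has degree $2l$ and the coefficients of $f_1,f_2,f_3$ are jointly algebraically independent. The Fano manifold $V_3$ is Kähler-Einstein [AGP].

We replace $X$ by $X\times V_3$ and $\tilde E$ by $\tilde E\times V_3$. By (b) and (c), condition (A) still holds. The identity (2.5) is unchanged, since all the volumes involved are multiplied by the same constant. This proves part 1 of Theorem 1.

## 3. Parts 2 and 3 of Theorem 1: the orbit and the flow

The remaining statements depend on the following property of the double covers.

**Theorem 3.** *The manifolds $V_1\times V_2$ and $V_1\times V_2\times V_3$ are not ruled.*

We take Theorems 2 and 3 for granted in this section. They are proved in Sections 5 and 4 respectively.

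• The manifold $X$ is birational to one of these products, so it is not ruled. Part 2 of Theorem 1 is then a special case of Theorem 2.

The automorphism group of a Fano manifold is a linear algebraic group. If it has positive dimension, it contains $\mathbf G_a$ or $\mathbf G_m$, and the manifold is ruled, by Rosenlicht's cross-section theorem. Hence $X$ has no non-zero holomorphic vector fields.

If $X$ were Kähler-Einstein, it would be K-stable by (c). Then (a) would give $S(\tilde E)<1$, contradicting (2.5). Thus $X$ has no Kähler-Einstein metric.

• We turn to (1.1). By [PSSW], condition (A) implies that $\|R(t)-n\|_{C^0}\to0$. By the same paper, (A) and $\inf\lambda_t>0$ together imply convergence to a Kähler-Einstein metric. This gives the first and third statements of (1.1).

Suppose that $\sup_X|Rm(t_j)|$ is bounded for some sequence $t_j\to\infty$. By the maximum principle, the curvature stays bounded on $[t_j,t_j+\epsilon]$ for a fixed $\epsilon>0$. By Shi's estimates, all its covariant derivatives are bounded at the times $t_j+\epsilon$. The volume is fixed and the diameter is bounded [ST], so the injectivity radius at these times is bounded below.

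The Kähler version of the Cheeger-Gromov compactness theorem ([PS], Theorem 4) now applies. After passing to a subsequence and pulling back by diffeomorphisms, $(g(t_j+\epsilon),J)$ converges in $C^\infty$ to a Kähler structure $(g_\infty,J_\infty)$.

The limit has scalar curvature $n$, and its Ricci form is cohomologous to its Kähler form. It is therefore Kähler-Einstein. But $J_\infty$ is isomorphic to $J$, by part 2. This contradiction proves the second statement of (1.1).

• It remains to treat deformations of $X$. Fix $m$ such that $-mK$ is very ample on every Fano manifold of dimension $n$. The Fano manifolds embedded by $|-mK|$ form an open subset of the Hilbert scheme. This subset is smooth, by the Kodaira and Nakano vanishing theorems. Let $\mathcal H$ be its connected component containing $X$. It is then an irreducible variety.

We claim that a very general small deformation of $X$ is not K-stable. Let $\tilde G\subset X$ be the preimage of $G$. The normal bundle of $\tilde G$ has degree $-1$ on the fibers of its $\mathbf P^1$-bundle structure. The normal bundle of $\tilde E$ is the pull-back of $\mathcal O(-H_2)$ from its factor $V_2$. Neither bundle has any cohomology, so both divisors deform with $X$. All line bundles deform as well, since $H^2(X,\mathcal O)=0$.

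For $0\le t\le1$, the class $L-tE=26H_1+(1+t)H_2+(1-t)\xi$ is nef. For $1\le t\le27$, we have

$$
L-tE=\big((27-t)H_1+2H_2\big)+(t-1)G .
$$

Hence the class $N_t=-K_X-t\tilde E-(t-1)_+\tilde G$ is nef for $0\le t\le 27$, and $\mathrm{vol}(-K_X-t\tilde E)=N_t^n$.

On a very general small deformation, the classes $N_t$ remain nef and have the same intersection numbers. So the deformed divisor $\tilde E$ has $S\ge1$, and the claim follows from (a).

The Kähler-Einstein members of $\mathcal H$ with finite automorphism group form a Zariski open subset [D2, O]. By the claim and (c), this subset is empty.

Suppose now that some $X'\in\mathcal H$ is Kähler-Einstein. The ruled members of $\mathcal H$ form a countable union of closed subvarieties ([K1], IV.1.8), and this union does not contain $X$. So there are non-ruled members $X''$ arbitrarily close to $X'$.

By a theorem of Sun and Wang [SW], a Kähler-Ricci flow which starts close enough to a Kähler-Einstein structure converges smoothly, modulo diffeomorphisms, to a Kähler-Einstein structure. Applied to $X''$, this produces a Kähler-Einstein structure in the closure of its orbit. By Theorem 2, $X''$ itself is Kähler-Einstein. Since it is not ruled, its automorphism group is finite. This contradicts the previous paragraph, and Theorem 1 follows. Q.E.D.

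## 4. Non-ruledness and reduction modulo 2

We prove Theorem 3 for the triple product. For $V_1\times V_2$, omit the third factor throughout. Let $\mathbf k=\overline{\mathbf F}_2$. We use three known results.

(i) Let $\mathcal V$ be a normal integral scheme, projective and flat over a complete discrete valuation ring with residue field $\mathbf k$. If the generic fiber is ruled, then so is every component of the special fiber (Matsusaka; see [K1], IV.1.6).

(ii) Let $r\ge3$ and $2d>r+1$, and let $\bar f$ be a general form of degree $2d$ on $\mathbf P^r_{\mathbf k}$. Then the variety $w^2=\bar f$ has a projective resolution on which $\Omega^{r-1}$ contains a big line bundle (Kollár; see [K1], V.5.7–V.5.11).

(iii) A smooth cubic threefold over $\mathbf k$ is not rational ([Ci], Theorem A). A general one is separably rationally connected [CZ].

• We first choose varieties over $\mathbf k$. Let $\bar V_1$ and $\bar V_3$ be as in (ii), with $(r,2d)=(64,76)$ and $(l,2l)$ respectively.

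Let $C$ be a general smooth cubic threefold. Placing one of its points at $[0:0:0:0:1]$, write its equation as

$$
\ell\,y_4^2+q\,y_4+c=0,
$$

where $\ell,q,c$ are forms in $y_0,\dots,y_3$ of degrees $1,2,3$. The substitution $w=\ell y_4$ shows that $C$ is birational to the integral variety

$$
\bar V_2=\{w^2+qw+\ell c=0\}\subset\mathbf P(1,1,1,1,2).
$$

The variety $\bar V_2$ is not ruled. Indeed, suppose that $C$ were birational to $\mathbf P^1\times W$, with $W$ a smooth projective surface. Then $W$ would be separably rationally connected, hence rational ([K1], IV.3.3). So $C$ would be rational, contradicting (iii).

• Next we show that $\bar V_1\times\bar V_2\times\bar V_3$ is not ruled. The argument is modeled on [K2]. Suppose that the product is birational to $\mathbf P^1\times W$, with $W$ smooth. For $i=1$ or $3$, let $\tilde V_i$ be the resolution in (ii), and let $Q\subset\Omega^{r-1}_{\tilde V_i}$ be the big line bundle.

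The projection gives a dominant separable map $\phi:\mathbf P^1\times W\dashrightarrow\tilde V_i$. For general $z\in W$, it is defined along $\mathbf P^1\times\{z\}$, and its differential

$$
\mathcal O(2)\oplus\mathcal O^{\oplus\dim W}\longrightarrow\phi_z^*T\tilde V_i
$$

is generically surjective. So every summand of $\phi_z^*\Omega^{r-1}$ has non-positive degree, and $\deg\phi_z^*Q\le0$. A big line bundle has positive degree on every curve through a general point. Hence $\phi_z$ is constant.

The projection to $\bar V_1\times\bar V_3$ therefore factors through $W$. Restricting the birational map to a general fiber of this projection, we find that $\bar V_2$ is ruled. This is a contradiction.

• Finally, we lift to characteristic zero. Let $\Lambda$ be the ring of Witt vectors of $\mathbf k$. Lift the three equations to

$$
w_1^2=F_1,\qquad w_2^2+\tilde q\,w_2+F_2=0,\qquad w_3^2=F_3
$$

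over $\Lambda$. Each residue class in $\Lambda$ is uncountable. So, having fixed $\tilde q$, we may take the coefficients of $F_1,F_2,F_3$ to be algebraically independent over the field generated by the coefficients of $\tilde q$.

Let $\mathcal V$ be the product of the three double covers over $\Lambda$. Its special fiber is the integral variety $\bar V_1\times\bar V_2\times\bar V_3$. Its generic fiber is the product of the double covers defined by $F_1$, $\frac14\tilde q^2-F_2$ and $F_3$. The coefficients of these three forms are algebraically independent over $\mathbf Q$, so the generic fiber is smooth.

The scheme $\mathcal V$ is flat over $\Lambda$, with normal generic fiber and reduced special fiber. It is therefore normal. The same holds after $\Lambda$ is replaced by its integral closure in any finite extension of its fraction field. By (i), the generic fiber is not ruled over any such extension, and so it is not geometrically ruled.

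This generic fiber and $V_1\times V_2\times V_3$ arise by field extension from the same variety over a purely transcendental extension of $\mathbf Q$. Geometric ruledness is unaffected by field extension. This proves Theorem 3. Q.E.D.

## 5. Proof of Theorem 2

Let $J_\infty$ be a $C^\infty$ limit of complex structures isomorphic to $J$, and let $M_0$ be the corresponding compact complex manifold.

• By Kuranishi's theorem [Ku], there is a proper smooth family $p:\mathcal M\to T$ over a germ of complex space $(T,0)$, with central fiber $M_0$, together with points $t_j\to0$ such that $M_{t_j}\cong X$. We may assume that $t_j\ne0$ for all $j$, since otherwise there is nothing to prove.

Replace $T$ by a reduced analytic subgerm which is minimal among those containing infinitely many $t_j$, and discard the other $t_j$. Then $T$ is irreducible and of positive dimension. Moreover, *every proper analytic subgerm of $T$ contains only finitely many $t_j$.* We shrink $T$ whenever necessary.

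• We claim that $M_t\cong X$ for all $t$ outside a proper analytic subset $\Sigma\subset T$.

Choose $m$ with $-mK_X$ very ample, and put $N+1=h^0(X,-mK_X)$. The sheaf $p_*K_{\mathcal M/T}^{-m}$ is coherent. By Kodaira vanishing on $X$, it is locally free of rank $N+1$ near each $t_j$, and it commutes with base change there.

Choose $N+1$ sections near $0$ which form a basis outside a proper analytic subset. They define a meromorphic map $\Phi:\mathcal M\dashrightarrow\mathbf P^N\times T$. By Remmert's proper mapping theorem, the set $\Sigma$ of points $t$ at which they fail to define an embedding of $M_t$ is analytic. It does not contain $t_j$ for large $j$.

The images of the fibers give a holomorphic map $\eta$ from $T\setminus\Sigma$ to the Hilbert scheme of $\mathbf P^N$. By Hironaka's flattening theorem [H], $\eta$ is meromorphic on $T$.

Let $O$ be the $PGL(N+1)$-orbit of the Hilbert point $[X]$. The closure $\bar O$ and the boundary $\bar O\setminus O$ are algebraic sets, and $\eta(t_j)\in O$ for large $j$. By the minimality of $T$, the preimage of $\bar O$ in the graph of $\eta$ projects onto $T$, so $\eta$ takes its values in $\bar O$. The preimage of $\bar O\setminus O$ projects to a proper analytic subset of $T$. Adding this subset to $\Sigma$ proves the claim.

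• Choose a holomorphic map from the disc $\mathbf D$ to $T$ which sends $0$ to $0$ and the punctured disc $\mathbf D^*$ into $T\setminus\Sigma$. Pull the family back to $\mathbf D$, and denote it again by $\mathcal M$. Its total space is now a manifold. The map $\eta:\mathbf D\to\bar O$ is holomorphic, with $\eta(\mathbf D^*)\subset O$.

Compactify $PGL(N+1)$ so that the orbit map extends to a proper morphism onto $\bar O$, and choose a curve in the fiber product with $\mathbf D$. After a base change $t\mapsto t^e$, this gives a matrix $\gamma(t)$ such that $\eta(t)=\gamma(t)\cdot[X]$. It is meromorphic on $\mathbf D$, and holomorphic and invertible on $\mathbf D^*$. Thus

$$
\Psi=\gamma^{-1}\circ\Phi:\ \mathcal M\dashrightarrow X\times\mathbf D
$$

is a bimeromorphic map over $\mathbf D$ which is an isomorphism over $\mathbf D^*$.

• Resolve $\Psi$ by a sequence of blow-ups with smooth centers lying over $t=0$. The resulting modification of $X\times\mathbf D$ is an isomorphism over the general point of $X\times\{0\}$. So some component $\Xi$ of its central fiber is bimeromorphic to $X$.

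Suppose that $\Xi$ is exceptional over $\mathcal M$. Then $X$ is bimeromorphic to the projectivization of a vector bundle of rank at least $2$ over a compact manifold $C$. The manifold $C$ is Moishezon, since it is dominated by $X$. On a projective modification of $C$, the bundle is algebraic, and hence trivial over a Zariski open set. Thus $X$ is ruled, contrary to the hypothesis.

Therefore $\Xi$ is the strict transform of $M_0$. It follows that $\Psi$ is a local biholomorphism outside a proper analytic subset of $M_0$, which has codimension at least $2$ in $\mathcal M$.

By Hartogs' theorem, the pull-back by $\Psi$ of the vector field $\partial/\partial t$ on $X\times\mathbf D$ extends holomorphically to $\mathcal M$. It projects to $\partial/\partial t$ on $\mathbf D$. Its flow identifies $M_0$ with the nearby fibers, and so $M_0\cong X$. Q.E.D.

## 6. Remarks

• The numbers in Section 2 arise as follows. Replace $\mathbf P^{64}$ by $\mathbf P^K$, and choose the degree of $f_1$ so that $V_1$ has index $\tau+1$. The two integrals in (2.3) are then equal exactly when $80\tau^2=13K(K+1)$. This is a Pell equation, and its smallest positive solution is $(K,\tau)=(64,26)$.

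• The appeal to cubic threefolds can be avoided at the cost of a much larger dimension. Take $P=\mathbf P^{63000}\times\mathbf P^5$, with $\sigma=\sum_{i=0}^5x_{i+1}y_i$ and with $f_1,f_2$ of degrees $88350$ and $8$. Both integrals in (2.3) become $5/56$, and Kollár's result (ii) applies to both factors.

• Condition (B) is also not necessary for convergence. The Kähler-Einstein surface $\mathbf P^1\times\mathbf P^1$ degenerates to the Hirzebruch surface $\mathbf F_2$, and the number of independent holomorphic vector fields jumps from $6$ to $7$.

• By [CSW], the flow on $X$ converges in the Gromov-Hausdorff sense to a Kähler-Einstein $\mathbf Q$-Fano degeneration of $X$. By Theorem 1, this limit is singular. The natural candidate is the degeneration defined by the divisor $\tilde E$, but we have not proved that the two agree.

• In dimensions at most $2$, condition (A) alone implies the existence of a Kähler-Einstein metric. We do not know the least dimension in which (A) and (B) fail to do so, nor whether this can happen when the Picard number is $1$.

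## References

[AZ] H. Abban and Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).

[AGP] C. Arezzo, A. Ghigi and G.P. Pirola, *Symmetries, quotients and Kähler-Einstein metrics*, J. Reine Angew. Math. 591 (2006).

[B] R. Berman, *K-polystability of Q-Fano varieties admitting Kähler-Einstein metrics*, Invent. Math. 203 (2016).

[BJ] H. Blum and M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[Ca] H.D. Cao, *Deformation of Kähler metrics to Kähler-Einstein metrics on compact Kähler manifolds*, Invent. Math. 81 (1985).

[CZ] Q. Chen and Y. Zhu, *Very free curves on Fano complete intersections*, Algebr. Geom. 1 (2014).

[CDS] X.X. Chen, S.K. Donaldson and S. Sun, *Kähler-Einstein metrics on Fano manifolds I, II, III*, J. Amer. Math. Soc. 28 (2015).

[CSW] X.X. Chen, S. Sun and B. Wang, *Kähler-Ricci flow, Kähler-Einstein metric, and K-stability*, Geom. Topol. 22 (2018).

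[Ci] T. Ciurca, *Prym varieties and cubic threefolds over $\mathbf Z$*, arXiv:2409.15580.

[D1] S.K. Donaldson, *Remarks on gauge theory, complex geometry and 4-manifold topology*, in Fields Medallists' Lectures, World Scientific, 1997.

[D2] S.K. Donaldson, *Algebraic families of constant scalar curvature Kähler metrics*, Surveys in Differential Geometry 19 (2015).

[F1] K. Fujita, *On K-stability and the volume functions of Q-Fano varieties*, Proc. London Math. Soc. 113 (2016).

[F2] K. Fujita, *A valuative criterion for uniform K-stability of Q-Fano varieties*, J. Reine Angew. Math. 751 (2019).

[H] H. Hironaka, *Flattening theorem in complex-analytic geometry*, Amer. J. Math. 97 (1975).

[K1] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[K2] J. Kollár, *Nonrational covers of $CP^m\times CP^n$*, arXiv:alg-geom/9606005.

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

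[Ku] M. Kuranishi, *New proof for the existence of locally complete families of complex structures*, Proc. Conf. Complex Analysis (Minneapolis), Springer, 1965.

[L1] C. Li, *K-semistability is equivariant volume minimization*, Duke Math. J. 166 (2017).

[L2] C. Li, *Yau-Tian-Donaldson correspondence for K-semistable Fano manifolds*, J. Reine Angew. Math. 733 (2017).

[Li] M.-L. Li, *Locally rigid implies globally rigid in Kähler geometry*, arXiv:2604.26329.

[LTZ] Y. Li, G. Tian and X. Zhu, *Singular limits of Kähler-Ricci flow on Fano G-manifolds*, Amer. J. Math. 146 (2024).

[LZ] Y. Liu and Z. Zhu, *Equivariant K-stability under finite group action*, Internat. J. Math. 33 (2022).

[MM] T. Matsusaka and D. Mumford, *Two fundamental theorems on deformations of polarized varieties*, Amer. J. Math. 86 (1964).

[MS] O. Munteanu and G. Székelyhidi, *On convergence of the Kähler-Ricci flow*, arXiv:0904.3505.

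[O] Y. Odaka, *On the moduli of Kähler-Einstein Fano manifolds*, arXiv:1211.4833.

[PS] D.H. Phong and J. Sturm, *On stability and the convergence of the Kähler-Ricci flow*, J. Differential Geom. 72 (2006).

[PSSW] D.H. Phong, J. Song, J. Sturm and B. Weinkove, *The Kähler-Ricci flow and the $\bar\partial$ operator on vector fields*, J. Differential Geom. 81 (2009).

[Ri] *On biholomorphic and bimeromorphic rigidities of compact complex manifolds*, arXiv:2612.32235.

[ST] N. Sesum and G. Tian, *Bounding scalar curvature and diameter along the Kähler Ricci flow (after Perelman)*, J. Inst. Math. Jussieu 7 (2008).

[SW] S. Sun and Y. Wang, *On the Kähler-Ricci flow near a Kähler-Einstein metric*, J. Reine Angew. Math. 699 (2015).

[T1] G. Tian, *Kähler-Einstein metrics with positive scalar curvature*, Invent. Math. 130 (1997).

[T2] G. Tian, *K-stability and Kähler-Einstein metrics*, Comm. Pure Appl. Math. 68 (2015).

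[TZ] G. Tian and X. Zhu, *Convergence of Kähler-Ricci flow*, J. Amer. Math. Soc. 20 (2007).

[Z] Z. Zhang, *Kähler Ricci flow with vanished Futaki invariant*, arXiv:1011.4799.

[Zh1] Z. Zhuang, *Equivariant K-stability and optimal destabilization*, Invent. Math. 226 (2021).

[Zh2] Z. Zhuang, *Product theorem for K-stability*, Adv. Math. 371 (2020).
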